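\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ox}{\otimes}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eop}{\hfill$\Box$\smallskip}

\begin{document}

\title{Locality of 3-qubit UPB states: models for projective measurements,
POVMs on the Shifts state and the need for infinitely many hidden values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-qubit bound entangled state built from the Shifts Unextendible Product
Basis (UPB) violates no Bell inequality. We give a Local Hidden Variable (LHV)
model that reproduces its statistics exactly for all local POVMs, with any
number of settings. A second model covers all projective measurements on every
3-qubit UPB state. We also prove that none of these states has an exact model
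with finitely many hidden values.
\end{abstract}

\maketitle

An Unextendible Product Basis (UPB) is a set of orthogonal product vectors whose
orthogonal complement is nonzero and contains no product vector
\cite{Bennett,DiVincenzo}. The normalized projector on the complement, called a
UPB state, is entangled and has Positive Partial Transpositions (PPT), so it is
bound entangled \cite{Horodecki}. The smallest example is the 3-qubit Shifts
state, built from $\ket{01+}$, $\ket{1{+}0}$, $\ket{{+}01}$,
$\ket{{-}{-}{-}}$. Altafini \cite{Altafini} found sign patterns among its
2-qubit correlations and read them as violations of Local Hidden Variable (LHV)
models, while noting that no Bell inequality was known to detect the state.

Later work left open whether such an inequality exists. V\'ertesi and Brunner
\cite{VB} obtained a Bell violation from a 3-qubit state which, like the Shifts
state, has rank 4 and is invariant under all partial transpositions. That state
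was recently shown not to come from a UPB, even after invertible local filtering
\cite{Singh,Qian}. On the side of locality, the closest result is due to Terhal,
Doherty and Schwab \cite{TDS}. They gave LHV models for states of real bipartite
UPBs when one observer has only two settings, and noted that their method
extends to more parties. Models for all measurements, in the tradition of
\cite{Werner,Barrett}, have been found numerically for some other bound
entangled states \cite{Hirsch,Tendick}, with the algorithms of
\cite{Hirsch,Cavalcanti}.

Here we settle the question for the Shifts state, in the negative. We first
construct a model for all projective measurements on an arbitrary 3-qubit UPB
state (Theorem~1), and then a model for all POVMs on the Shifts state
(Theorem~2). Both are exact, with no added noise and no bound on the number of
settings. Last, we show that the hidden variable must take infinitely many
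values (Theorem~3), which places these states beyond the reach of the algorithms
just mentioned.

By an LHV model for a family of measurements we mean a probability measure $\pi$
and response probabilities $p_k$ such that
\begin{equation}
\tr\bigl(\rho\, M^1_{a_1}\ox M^2_{a_2}\ox M^3_{a_3}\bigr)
=\int d\pi(\lambda)\prod_{k=1}^3 p_k(a_k|M^k,\lambda)
\label{eq:lhv}
\end{equation}
for all POVMs $M^k=\{M^k_a\}_a$ in the family. Each POVM has a finite, arbitrary
number of outcomes, and each party may use private randomness. The qubit index
$k$ is read modulo 3.

We begin with a normal form. Attach two signs $u_k,v_k=\pm1$ to qubit $k$ and
define five parities,
\begin{equation}
\begin{gathered}
e_k=v_ku_{k+1}\quad(k=1,2,3),\\
e_4=u_1u_2u_3,\qquad e_5=-v_1v_2v_3 .
\end{gathered}
\label{eq:par}
\end{equation}
Their product is always $-1$, so they cannot all equal $+1$. Each vector
$e\in\{\pm1\}^5$ with product $-1$ comes from exactly four choices of the signs.
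We say that the signs are \emph{drawn from $e$} when one of these four is chosen
uniformly. The following fact will be used repeatedly.

\smallskip\noindent
$(\ast)$ \emph{If the signs are drawn from $e$, every monomial with at most one
sign per qubit has mean zero, except for $1$ and the five monomials in
\eqref{eq:par}.}
\smallskip

\noindent Indeed, the four choices form an orbit of a group
$\mathbb{Z}_2\times\mathbb{Z}_2$ of sign flips. If $\chi_1,\chi_2,\chi_3$ are
its nontrivial characters, $u_k$ transforms as $\chi_k$ and $v_k$ as
$\chi_{k+1}$. An invariant monomial of degree two needs two equal characters,
and one of degree three needs three different ones. This leaves only
\eqref{eq:par}.

By Bravyi's classification \cite{Bravyi}, every 3-qubit UPB is, up to local
unitaries, of the form $\ket{0,0,0}$, $\ket{1,\beta,\gamma}$,
$\ket{\alpha,1,\gamma^\perp}$, $\ket{\alpha^\perp,\beta^\perp,1}$, where none of
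$\alpha,\beta,\gamma$ is a computational basis state. Thus each qubit uses two
different bases, and the three qubits pair up the four members in the three
possible ways. On each qubit let $U$ and $V$ be the Pauli operators along the
two bisectors of the Bloch axes of these bases. For suitable orientations, the
projectors on the members are
\begin{equation}
\bigotimes_{k=1}^3\tfrac12\bigl(\openone+u_kC_kU+v_kS_kV\bigr),
\quad e_1=\dots=e_5=-1,
\label{eq:upb}
\end{equation}
with $C_k=\cos\theta_k$, $S_k=\sin\theta_k$ and $0<\theta_k<\pi/2$. Summing them
with the help of $(\ast)$, we find that the UPB state is
\begin{multline}
\rho=\frac18\Bigl(\openone+\sum_{k=1}^3S_kC_{k+1}V_kU_{k+1}\\
+C_1C_2C_3\,U_1U_2U_3-S_1S_2S_3\,V_1V_2V_3\Bigr).
\label{eq:rho}
\end{multline}
The Shifts state has all $\theta_k=\pi/4$, with
$U=(\sigma_z+\sigma_x)/\sqrt2$ and $V=(\sigma_z-\sigma_x)/\sqrt2$.

To an effect $M$ on qubit $k$ associate the numbers
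\[
\mu=\tfrac12\tr M,\quad
\varphi=\tfrac{C_k}{2}\tr(MU),\quad
\gamma=\tfrac{S_k}{2}\tr(MV).
\]
Positivity of $M$ gives $(\varphi/C_k)^2+(\gamma/S_k)^2\le\mu^2$. The joint
probability of three effects is
\begin{equation}
\mu_1\mu_2\mu_3+\sum_{k=1}^3\gamma_k\varphi_{k+1}\mu_{k+2}
+\varphi_1\varphi_2\varphi_3-\gamma_1\gamma_2\gamma_3 .
\label{eq:prob}
\end{equation}
Its five nontrivial terms ask for positive correlations in all five parities.
Any assignment of hidden signs gets at least one parity wrong, and the two
models below are two ways of concealing that error.

\paragraph*{Projective measurements.}
The first model places the error on a 2-qubit parity. Such a parity is only
observed on average over the third party's part of the hidden variable, which
leaves room to compensate.

\smallskip\noindent
\textbf{Theorem 1.} \emph{Every 3-qubit UPB state has an LHV model for all
two-outcome POVMs, and in particular for all projective measurements.}
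\smallskip

\emph{Proof.} A two-outcome POVM is a mixture of projective measurements and
constant outputs. The probabilities \eqref{eq:prob} of a projective measurement
depend affinely on the components $(n,n')$ of its Bloch vector along $U$ and
$V$, and on nothing else. It is therefore enough to treat the observables
$A=nU+n'V$ with $n^2+n'^2=1$. We must reproduce $\langle A_k\rangle=0$ and
\begin{equation}
\begin{split}
\langle A_kA_{k+1}\rangle&=S_kn'_k\,C_{k+1}n_{k+1},\\
\langle A_1A_2A_3\rangle&=\prod_kC_kn_k-\prod_kS_kn'_k .
\end{split}
\label{eq:corr}
\end{equation}

The hidden variable consists of the six signs and three independent angles
$m_k\in(0,\pi/2)$. Dropping the index, the density of $m$ is
\[
\omega(m)=\max(C\cos m,\,S\sin m),
\]
whose integral is $C^2+S^2=1$. Put
\[
f=\frac{C\cos m}{\omega(m)},\qquad g=\frac{S\sin m}{\omega(m)},
\]
so that $0<f,g\le1$ and $\max(f,g)=1$. Each party answers with the familiar sign
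rule \cite{Bell}, applied to the hidden vector $(u\cos m,v\sin m)$:
\[
\sgn(n\,u\cos m+n'v\sin m)=Fu+Gv .
\]
Here $F=\sgn(n)\,\mathbf 1_{m<m^*}$, $G=\sgn(n')\,\mathbf 1_{m>m^*}$ and
$m^*=\arcsin|n|$. Direct integration gives
\begin{equation}
\E[fF]=Cn,\qquad \E[gG]=Sn' .
\label{eq:FG}
\end{equation}

Given $\mathbf m=(m_1,m_2,m_3)$, we will choose a random parity vector $e$ and
draw the signs from it. By $(\ast)$, \eqref{eq:FG} and the independence of the
angles, the correlations \eqref{eq:corr} follow once
\begin{equation}
\begin{gathered}
\E[e_4|\mathbf m]=f_1f_2f_3,\qquad \E[e_5|\mathbf m]=g_1g_2g_3,\\
\E[e_k|m_k,m_{k+1}]=y_k:=g_kf_{k+1}\quad(k=1,2,3).
\end{gathered}
\label{eq:need}
\end{equation}

Let $x_i$ be the probability that $e_i=-1$, given $\mathbf m$. The number of
parities equal to $-1$ must be odd. By Jeroslow's description of the parity
polytope \cite{Jeroslow}, a vector $x\in[0,1]^5$ is the vector of marginals of
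such a distribution if and only if
\begin{equation}
\sum_{i\in I}x_i-\sum_{i\notin I}x_i\le|I|-1
\label{eq:facets}
\end{equation}
for every $I\subset\{1,\dots,5\}$ of even size. Triangulating the polytope makes
the distribution a measurable function of $x$.

The first line of \eqref{eq:need} fixes $x_4=(1-f_1f_2f_3)/2$ and
$x_5=(1-g_1g_2g_3)/2$. The case $I=\emptyset$ of \eqref{eq:facets} then requires
$x_1+x_2+x_3\ge R$, where
\[
R=1-x_4-x_5=\tfrac12(f_1f_2f_3+g_1g_2g_3).
\]
We charge all of $R$ to the weakest of the three 2-qubit correlations. Let $j$
be the first index that minimizes $y_j$, and set $r_k=R\,\mathbf 1_{j=k}$ and
$t_k=(1-y_k)/2$. The key estimate is
\begin{equation}
\E[r_k|m_k,m_{k+1}]\le t_k .
\label{eq:key}
\end{equation}

To prove it, consider one qubit and a number $0<y\le1$. Let $\mathcal B$ be the
event $\min(f,g)\ge y$, that is, $y\le(S/C)\tan m\le1/y$. With
$\ell_1=(C^2+y^2S^2)^{1/2}$ and $\ell_2=(S^2+y^2C^2)^{1/2}$,
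\[
\E[f\mathbf 1_{\mathcal B}]=C^2\Bigl(\frac1{\ell_1}-\frac y{\ell_2}\Bigr)
=\frac{C^2S^2(1-y^4)}{\ell_1\ell_2(\ell_2+y\ell_1)} .
\]
The Cauchy--Schwarz inequality gives $\ell_1,\ell_2\ge CS(1+y)$ and
$\ell_1\ell_2\ge CS(1+y^2)$. Hence
\begin{equation}
\E[f\mathbf 1_{\mathcal B}]\le\frac{1-y}{1+y},\qquad
\E[g\mathbf 1_{\mathcal B}]\le\frac{1-y}{1+y},
\label{eq:band}
\end{equation}
the second bound following by exchange of $C$ and $S$. Now take $k=1$, the other
cases being cyclic shifts, and $y=y_1=g_1f_2$. If $j=1$, then $g_2f_3\ge y$ and
$g_3f_1\ge y$, so $\mathcal B$ occurs on the third qubit. Also
$2R\le f_2f_3+g_1g_3$. Averaging over $m_3$ and using \eqref{eq:band},
\[
2\,\E[r_1|m_1,m_2]\le(f_2+g_1)\frac{1-y}{1+y}\le1-y ,
\]
because $f_2+g_1\le1+g_1f_2$. This is \eqref{eq:key}.

For $k=1,2,3$ define
\[
x_k=r_k+\kappa_k\max(t_k-r_k,0),
\]
where $\kappa_k\in[0,1]$ depends on $m_k,m_{k+1}$ only. The average of $x_k$
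over $m_{k+2}$ is affine in $\kappa_k$. It is at most $t_k$ for $\kappa_k=0$, by
\eqref{eq:key}, and at least $t_k$ for $\kappa_k=1$. We take the smallest
$\kappa_k$ that makes it equal to $t_k$. Then \eqref{eq:need} holds.

It remains to check \eqref{eq:facets}. Since $x_j\ge R$, we have
$\sum_ix_i\ge1$. For $k\in\{1,2,3\}$ different from $j$ we have
$x_k\le t_k\le1/2$, and also $x_4,x_5\le1/2$. This settles $|I|=4$. It settles
$|I|=2$ as well, unless $j\in I$ and $x_j>1/2$, in which case $x_j=R$. If the
other element $i$ of $I$ is 4 or 5, then $R+x_i\le1$. If it is $k\in\{1,2,3\}$,
then
\[
x_k\le1-g_kf_{k+1}\le(1-g_k)+(1-f_{k+1})\le2(x_4+x_5),
\]
so that $R+x_k-x_4-x_5\le1$. \eop

\paragraph*{POVMs on the Shifts state.}
With three or more outcomes the sign rule is no longer available. The second
model instead arranges that the wrong parity is never read.

\smallskip\noindent
\textbf{Theorem 2.} \emph{The Shifts state has an LHV model for all POVMs. It
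therefore violates no Bell inequality.}
\smallskip

\emph{Proof.} We first reduce the statement to a classical sampling problem. For
a POVM $\{M_a\}$ put
\[
\Phi=\sum_a|\varphi_a|,\quad \Gamma=\sum_a|\gamma_a|,\quad
\nu_a=\mu_a-|\varphi_a|-|\gamma_a| .
\]
As $C=S=1/\sqrt2$, we have $\varphi_a^2+\gamma_a^2\le\mu_a^2/2$. Thus
$\nu_a\ge0$ and, by the triangle inequality and $\sum_a\mu_a=1$,
\begin{equation}
\Phi^2+\Gamma^2\le\tfrac12 .
\label{eq:disk}
\end{equation}
Each party will work in one of three \emph{modes}, $\mathsf U$, $\mathsf V$ and
$\mathsf N$, with probabilities $\Phi$, $\Gamma$ and $1-\Phi-\Gamma$. In mode
$\mathsf U$ it reads only its sign $u$, in mode $\mathsf V$ only its sign $v$,
and in mode $\mathsf N$ nothing. It then outputs $a$ with probability
\[
\frac{|\varphi_a|+u\varphi_a}{\Phi},\qquad
\frac{|\gamma_a|+v\gamma_a}{\Gamma},\qquad
\frac{\nu_a}{1-\Phi-\Gamma},
\]
respectively. These are normalized because $\sum_a\varphi_a=\sum_a\gamma_a=0$.
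(Responses built from positive parts of Bloch components also appear in
\cite{Renner}.)

Suppose that the three modes are independent. Suppose also that, given the
modes, the signs are drawn from vectors $e$ in which every parity that is fully
read equals $+1$. Expanding the product of the three responses, using $(\ast)$
and summing over the modes then gives exactly \eqref{eq:prob}.

The condition on the signs is easy to meet if the hidden variable forbids one of
the modes $\mathsf U$, $\mathsf V$ to one party, whatever its measurement. If a
party never uses $\mathsf V$, then $e_5$ is never fully read and we draw the
signs from $e=(1,1,1,1,-1)$. If it never uses $\mathsf U$, we draw them from
$e=(1,1,1,-1,1)$. So our task is to generate independent modes in such a way
that, for each value of the shared randomness, at least one party is restricted
in this sense.

Let $b=(\sqrt2-1)/2$, so that $4b+4b^2=1$ and $4b<1$. For $0\le\delta\le b$
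consider the distribution
\[
D(\delta)=\bigl(\tfrac12-\delta-2\delta^2,\ \tfrac12+\delta,\ 2\delta^2\bigr)
\]
on $(\mathsf U,\mathsf V,\mathsf N)$, and let $D(-\delta)$ be the same with
$\mathsf U$ and $\mathsf V$ exchanged. Every pair obeying \eqref{eq:disk} is
bounded entrywise by the first two entries of some $D(\delta)$, $|\delta|\le b$.
If $\Phi,\Gamma\le1/2$, take $\delta=0$. If $\Gamma=1/2+\delta$ with $\delta>0$,
then $\delta\le b$ and
\[
\Phi^2\le\tfrac14-\delta-\delta^2\le\bigl(\tfrac12-\delta-2\delta^2\bigr)^2 .
\]
The case $\Phi>1/2$ is symmetric. A party can always switch to $\mathsf N$
privately, and this preserves any restriction. Hence it suffices to generate the
distributions $D(\delta)$.

A \emph{strategy} assigns a mode to each $\delta\in[-b,b]$. We regard it as a
function whose values are the three unit vectors of $\mathbb R^3$, and we call
it \emph{safe} if it omits $\mathsf U$ or omits $\mathsf V$. We need a
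probability measure on triples of strategies such that every triple has a safe
member and the mean tensor product is
$D(\delta_1)\ox D(\delta_2)\ox D(\delta_3)$.

Let $c_{\mathsf U}$ and $c_{\mathsf V}$ be the two constant strategies. For
$0<|s|\le b$ we use four strategies that switch once, from a first mode when
$\delta/s\le1$ to a second when $\delta/s>1$. For $s>0$ they are
\[
\begin{aligned}
W_s&:\ \mathsf U\to\mathsf V, &\qquad \overline W_s&:\ \mathsf V\to\mathsf U,\\
Q_s&:\ \mathsf U\to\mathsf N, & P_s&:\ \mathsf V\to\mathsf N,
\end{aligned}
\]
and for $s<0$ the roles of $\mathsf U$ and $\mathsf V$ are exchanged. The
constants, $Q_s$ and $P_s$ are safe. Put $Y=c_{\mathsf U}+c_{\mathsf V}$, and
put $Z_s=Q_s+c_{\mathsf V}$ for $s>0$ and $Z_s=Q_s+c_{\mathsf U}$ for $s<0$. As
functions of $\delta$,
\begin{gather}
W_s+\overline W_s=Y,\qquad W_s+P_s=Z_s,
\label{eq:rel}\\
D=bY+\int_{-b}^b\bigl(W_s+4|s|\,Q_s\bigr)\,ds .
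\label{eq:base}
\end{gather}

The right side of \eqref{eq:base} is a probability measure on strategies, and
three independent samples from it have the required mean. The only triples with
no safe member are $W_{s_1}\ox W_{s_2}\ox W_{s_3}$, which occur with density 1.
We remove them by two identities that follow from \eqref{eq:rel}. Writing
products for tensor products, with the $k$-th factor taken at $s_k$,
\begin{align}
WWW+ZYW&=WYW+P\overline WW+ZWW,
\label{eq:I}\\
WWW+ZYY&=WYY+ZWW\nonumber\\
&\quad+P\bigl(\overline WW+W\overline W+\overline W\,\overline W\bigr).
\label{eq:II}
\end{align}
When $Y$ and $Z$ are expanded, each side is a sum of triples of strategies, and
every triple on the right has a safe member. Replacing a left side by the
corresponding right side changes neither the mean nor the total mass.

For almost every $(s_1,s_2,s_3)$ there is a unique party with the largest
$|s_k|$. Give this party the role of the first factor. Apply \eqref{eq:I} with
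density $2b$ for each of the two choices of the party that carries $Y$, and
apply \eqref{eq:II} with density $4b^2$. Since $4b+4b^2=1$, this removes all the
triples $WWW$.

We must check that the product measure contains enough of the terms $ZYW$ and
$ZYY$ that are used up. They consist of four kinds of triples, listed below with
$c,c',c''$ denoting constant strategies. The entries are densities in the
displayed parameters and hold for each fixed order of the parties.
\[
\begin{array}{l|l|l}
\text{triple}&\text{available}&\text{used, at most}\\ \hline
Q_s\ox c\ox W_{s'}&4b|s|&2b\cdot2|s|\\[2pt]
Q_s\ox c\ox c'&4b^2|s|&4b^2(2s)^2\\[2pt]
c\ox c'\ox W_{s'}&b^2&2\cdot2b\int_0^b2s\,ds=4b^3\\[2pt]
c\ox c'\ox c''&b^3&3\cdot4b^2\int_0^b(2s)^2ds=16b^5
\end{array}
\]
Each party that carries $Y$ contributes a factor $2|s|$, the length of the range
of its parameter. In the last two rows, any party holding a constant may be the
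one that carries $Z_s$, which explains the factors 2 and 3, and its constant
fixes the sign of $s$. Because $4|s|\le4b<1$, no row uses more than is
available. The modified measure is therefore a probability measure with the
required properties. \eop

The Shifts state is thus local also for the observables considered in
\cite{Altafini}. So is the second UPB state studied there, which again has all
$\theta_k=\pi/4$. The sign patterns of that paper concern averages such as
$\langle\sigma_z\ox\sigma_z\ox\openone\rangle$, which have modulus $1/4$. An
argument of Mermin's type \cite{Mermin} needs perfect correlations to pass from
averages to values in single runs. Without them there is no contradiction: three
classical signs can have all pair correlations equal to $-1/4$.

\paragraph*{Infinitely many hidden values.}
Many entangled states have LHV models in which $\lambda$ takes finitely many
values \cite{Bowles}. This includes the states certified by the algorithms of
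\cite{Hirsch,Cavalcanti}, which reduce the problem to finitely many settings.
Both of our models use a continuous variable, and no finite one would do.

\smallskip\noindent
\textbf{Theorem 3.} \emph{No 3-qubit UPB state has an LHV model for all
projective measurements in which $\lambda$ takes finitely many values.}
\smallskip

\emph{Proof.} Suppose there is such a model, with weights $\pi_\lambda>0$. For
$|x|<1$ consider the observables
\[
\begin{split}
A_k(x)&=\cos(\theta_k+x)\,U+\sin(\theta_k+x)\,V,\\
B_k&=C_kU-S_kV,
\end{split}
\]
and write $\alpha_k(x)=C_k\cos(\theta_k+x)$ and
$\beta_k(x)=S_k\sin(\theta_k+x)$. Note that
$\beta_k'(0)=-\alpha_k'(0)=C_kS_k$. By \eqref{eq:upb}, the members of the UPB
are the outcome $B_1=B_2=B_3=-1$ and the three outcomes
\[
B_k=+1,\qquad A_{k+1}(0)=+1,\qquad A_{k+2}(0)=-1 .
\]
All four have probability zero. Let $\mathcal O$ be the space of functions $h$
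on $(-1,1)$ with $|h(x)|\le Kx^2$ for some $K$. We claim that for each $\lambda$
there is a party whose response to $A(x)$ is a constant plus an element of
$\mathcal O$.

Since $B_1=B_2=B_3=-1$ never occurs, for each $\lambda$ some $B_k$ gives $+1$
with positive probability. By cyclic symmetry it is enough to treat the values
of $\lambda$ for which this holds with $k=1$. The probability $p(x,y)$ of
$B_1=+1$, $A_2(x)=+1$, $A_3(y)=-1$ is given by \eqref{eq:prob}:
\begin{multline*}
8p=1-S_1^2\alpha_2(x)-\beta_2(x)\alpha_3(y)-C_1^2\beta_3(y)\\
-C_1^2\alpha_2(x)\alpha_3(y)-S_1^2\beta_2(x)\beta_3(y).
\end{multline*}
It is nonnegative and vanishes at the origin, so its gradient vanishes there.
Moreover
\[
8\,\partial_x\partial_yp(0,0)=C_2S_2C_3S_3\,(1-C_1^2-S_1^2)=0 .
\]
Consequently $p(0,y)$ and $\partial_xp(0,y)$, as functions of $y$, belong to
$\mathcal O$.

In the model, $p(x,y)=\sum_\lambda w_\lambda h_\lambda(x)h'_\lambda(y)$. The sum
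runs over the values of $\lambda$ under consideration, $w_\lambda>0$, and
$h_\lambda,h'_\lambda\ge0$ are the response probabilities of parties 2 and 3.
Let $J$ be the set of these $\lambda$ with $h_\lambda\notin\mathcal O$. Since
the $h_\lambda$ are nonnegative, no convex combination of those with
$\lambda\in J$ lies in $\mathcal O$. As $J$ is finite, a separating hyperplane
in the quotient by $\mathcal O$ gives a linear functional $L$ that vanishes on
$\mathcal O$ and has $L(h_\lambda)>0$ for all $\lambda\in J$. Applying $L$ in
the variable $x$,
\[
\sum_{\lambda\in J}w_\lambda L(h_\lambda)\,h'_\lambda(y)
=p(0,y)\,L(1)+\partial_xp(0,y)\,L(x).
\]
The right side is in $\mathcal O$ and the terms on the left are nonnegative. So
$h'_\lambda\in\mathcal O$ for every $\lambda\in J$, and the claim follows.

Now choose a linear functional $L_0$ that vanishes on $\mathcal O$ and on the
constants, with $L_0(x)=1$. Apply it in each of the three variables to
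\[
\langle A_1(x_1)A_2(x_2)A_3(x_3)\rangle
=\prod_k\alpha_k(x_k)-\prod_k\beta_k(x_k).
\]
In the model, the left side is a finite sum of products of mean responses. By
the claim, $L_0$ annihilates one factor of each product, so the result is $0$.
The right side gives $-2\prod_kC_kS_k\ne0$, a contradiction. \eop

Finally, Theorem 1 extends by convexity to all mixtures of fully separable
states and 3-qubit UPB states in arbitrary local frames, and Theorem 2 to such
mixtures of Shifts states. We have not treated POVMs with more than two outcomes
when some $\theta_k\ne\pi/4$. Our models also concern one copy measured once,
and do not decide whether local filtering before the Bell test can reveal
nonlocality, as it does for the state of \cite{Tendick}.

\end{document}
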